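# A SHORT PROOF OF THE CHIFAN–IOANA THEOREMS ON RELATIVE PROPERTY (T) AND HAAGERUP'S PROPERTY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chifan and Ioana proved that, for a countable group $G$, the existence of a diffuse rigid subalgebra of $LG$ is strictly weaker than the existence of an infinite subgroup with relative property (T), and strictly stronger than the failure of Haagerup's property. We give short, direct proofs of the two theorems behind this result, in their full generality. No resolutions, malleable deformations or intertwining techniques are used.

## §0. Introduction

This paper concerns two opposite properties of a countable group $G$. An inclusion $(H\subset G)$ has *relative property (T)* if every unitary representation of $G$ with almost invariant vectors has a non-zero $H$-fixed vector. The group $G$ is *Haagerup* if almost invariant vectors occur in some $c_0$ representation, that is, one whose coefficients vanish at infinity. Both notions extend to finite von Neumann algebras ([Ch83], [Po06a]), where relative property (T) is also called *rigidity*. Each of the following conditions implies the next:

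1. $G$ has an infinite subgroup with relative property (T);
2. $LG$ has a diffuse rigid von Neumann subalgebra;
3. $G$ is not Haagerup.

Y. de Cornulier showed that $\mathbb Z[\sqrt[3]{\alpha}]^3\rtimes SO_3(\mathbb Z[\sqrt[3]{\alpha}])$ satisfies (3) but not (1) when $\alpha$ is not a cube ([Co06a], [Co06b]). I. Chifan and A. Ioana then separated (2) from both other conditions [CI11]. Their first theorem says that de Cornulier's groups satisfy (2). We state it in the stronger form given in [CI11, Corollary 2.2].

**0.1 Theorem** (Corollary 2.2). *Let $n\geq 3$, let $\alpha\in\mathbb N$ be a non-cube, and put $R=\mathbb Z[\sqrt[3]{\alpha}]$ and $\Gamma_\alpha=R^n\rtimes SO_n(R)$. Then $L(R^n)$ contains a diffuse von Neumann subalgebra $B$ which is rigid in $L(\Gamma_\alpha)$ and satisfies $B'\cap L(\Gamma_\alpha)=L(R^n)$.*

The original proof realizes $\Gamma_\alpha$ as a lattice in a Lie group and invokes relative property (T) there. It transfers this property by de Cornulier's theory of resolutions, and converts the resolution into a statement about measures on a torus.

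We keep the subalgebra of [CI11] and omit all these steps. The subalgebra is generated by a map from the torus to $\mathbb C^n$ which is equivariant up to errors taking finitely many values. Its rigidity follows by counting disjoint translates of cones in $\mathbb C^n$. The only arithmetic input is a single unit, supplied by Dirichlet's theorem.

The second theorem concerns generalized wreath products $A\wr_I\Gamma=A^{(I)}\rtimes\Gamma$. Here $I$ is a countable $\Gamma$-set and $A^{(I)}$ is the group of finitely supported maps $I\to A$.

**0.2 Theorem** (Corollary 3.3). *Let $A\neq\{e\}$ and $\Gamma$ be countable Haagerup groups, and let $\Gamma$ act by left translation on a quotient group $\Gamma_0$ which is not Haagerup. Put $G=A\wr_{\Gamma_0}\Gamma$. Then neither $G$ nor $LG$ has Haagerup's property, and $LG$ has no diffuse rigid von Neumann subalgebra.*

The failure of Haagerup's property rests on an observation from [CI11]: $\Gamma$ acts through $\Gamma_0$ on the spectral measures of an abelian group of lamps. In [CI11] these measures are made quasi-invariant, new representations are built from them, and a theorem of Peterson is applied. A later proof, [Co19, Proposition 3.8], quotes [CT11], where the same representations are constructed. We simply add up the total variation distances between the measures and their translates. The sum is already a proper conditionally negative definite function on $\Gamma_0$.

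The main simplification concerns the absence of rigid subalgebras. In [CI11] this is obtained by adapting the proofs of [Po06a, Theorem 6.2] and [Io07, Theorem 3.6 and Corollary 3.7]. These use Popa's intertwining theory [Po06b] and a deformation inside a tensor product of free products. Later work such as [CPS12] uses the same tools.

We replace this by two elementary facts about representations whose normalized coefficients are bounded at infinity by a constant $\theta<1$. The bimodule of such a representation has no non-zero central vector for any diffuse subalgebra (Proposition 3.5). Moreover, natural tensor product representations of a wreath product have such a bound (Proposition 3.6).

*Attribution.* Several further ideas are borrowed.

- The measures on $X\times X$ in §2 come from [Io10, Lemma 2.1] and are also used in [CI11]. Our treatment of the errors is close to [IS13, Lemma F].
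- Testing almost invariant measures on cones is familiar from proofs of relative property (T) for $\mathbb Z^2\rtimes SL_2(\mathbb Z)$; see [Bu91].
- For $\theta=0$, Proposition 3.5 is the usual argument opposing rigidity to Haagerup's property ([CJ85], [Po06a]).
- The closest precedent we know for $\theta>0$ is [Io07, Lemma 2.4]. There, as one step of the deformation argument, a finitely supported approximation of an intertwiner is played against a contraction constant independent of the support. Our point is that this mechanism, applied to group representations, suffices on its own.

None of these four items is assumed in the proofs.

## §1. Preliminaries

We collect the definitions and the classical results that we use. A function $\psi:G\to[0,\infty)$ is *conditionally negative definite* if $\psi(g^{-1}h)=\|\beta(g)-\beta(h)\|^2$ for some map $\beta$ from $G$ to a Hilbert space. It is *proper* if its sublevel sets are finite.

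**1.1 Theorem** [AW81]. *A countable group is Haagerup if and only if it has a proper conditionally negative definite function.*

Let $(M,\tau)$ be a separable finite von Neumann algebra with a faithful normal tracial state. It has *Haagerup's property* if $\mathrm{id}_M$ is a pointwise $\|\cdot\|_2$-limit of subunital, subtracial, completely positive maps $\Phi_k$ which are compact on $L^2M$.

We write $u_g$ for the canonical unitaries of $LG$, and $x(g)=\tau(xu_g^*)$ for the Fourier coefficients of $x\in LG$. If $LG$ has Haagerup's property, then so does $G$ [Ch83]. Indeed, the functions $g\mapsto\tau(\Phi_k(u_g)u_g^*)$ are positive definite, vanish at infinity, and tend pointwise to $1$.

A vector $\xi$ in a Hilbert $M$-bimodule is *tracial* if $\langle x\xi,\xi\rangle=\langle\xi x,\xi\rangle=\tau(x)$ for all $x\in M$. Given a von Neumann subalgebra $B\subset M$, it is *$B$-central* if $b\xi=\xi b$ for all $b\in B$.

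**1.2 Definition** [Po06a]. The inclusion $(B\subset M)$ is *rigid* if the following holds. Whenever $\xi_k$ are tracial vectors in Hilbert $M$-bimodules $\mathcal H_k$ and $\|x\xi_k-\xi_kx\|\to0$ for all $x\in M$, there are $B$-central vectors $\eta_k\in\mathcal H_k$ with $\|\eta_k-\xi_k\|\to0$.

This is equivalent to the formulation with $\varepsilon$, $\delta$ and finite subsets of $M$, because $M$ is $\|\cdot\|_2$-separable and $\|x\xi-\xi x\|\leq2\|x\|_2$ for tracial $\xi$.

We will twice use a standard estimate for spectral measures. Let $E$ be a projection-valued measure on a Borel space, $\xi$ a unit vector, and $\nu(S)=\|E(S)\xi\|^2$. Suppose that a unitary $W$ and a Borel automorphism $\gamma$ satisfy $WE(S)W^*=E(\gamma S)$ for all $S$. Then, in the total variation norm,
$$\|\gamma_*\nu-\nu\|\leq2\|W\xi-\xi\|.\tag{$*$}$$
Indeed, if $|f|\leq1$ and $T=\int f\,dE$, then $\|T\|\leq 1$ and $\int f\,d(\gamma_*\nu-\nu)=\langle TW\xi,W\xi\rangle-\langle T\xi,\xi\rangle$.

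Finally, we recall Dirichlet's unit theorem.

**1.3 Theorem** [BS66, Chapter 2, §4]. *Let $\mathcal O$ be an order in a number field whose embeddings into $\mathbb C$, up to complex conjugation, are $\sigma_0,\dots,\sigma_r$. Then the vectors $(\log|\sigma_1(u)|,\dots,\log|\sigma_r(u)|)$, for $u\in\mathcal O^\times$, form a lattice of full rank in $\mathbb R^r$.*

## §2. Rigid subalgebras from almost equivariant maps

In this section we give a criterion for rigidity and apply it to $\Gamma_\alpha$. Given an action of a group $\Lambda$, call a set $U$ *weakly wandering* if there is an infinite sequence $\gamma_1,\gamma_2,\ldots\in\Lambda$ such that the sets $\gamma_jU$ are pairwise disjoint.

**2.1 Theorem.** *Let a countable group $\Lambda$ act by homeomorphisms on a compact metrizable space $X$, preserving a Borel probability measure $\mu$. Let $\rho:\Lambda\to GL_n(\mathbb C)$ be a homomorphism. Let $q:X\to\mathbb C^n$ be a bounded Borel map such that, for each $\gamma\in\Lambda$, the function*
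$$c_\gamma(x)=q(\gamma x)-\rho(\gamma)q(x)$$
*takes finitely many values. Put $M=L^\infty(X,\mu)\rtimes\Lambda$ and $B=\{f\circ q\mid f\in L^\infty(\mathbb C^n,q_*\mu)\}$.*

*(1) If $\mathbb C^n\setminus\{0\}$ is a finite union of Borel sets which are weakly wandering under $\rho$, then $(B\subset M)$ is rigid.*

*(2) If $\rho$ is injective and $q_*\mu$ is absolutely continuous with respect to Lebesgue measure, then $B$ is diffuse and $B'\cap M=L^\infty(X,\mu)$.*

**2.2 Corollary.** *For $n$, $R$ and $\Gamma_\alpha$ as in Theorem 0.1, there is a diffuse von Neumann subalgebra $B\subset L(R^n)$ such that $(B\subset L(\Gamma_\alpha))$ is rigid and $B'\cap L(\Gamma_\alpha)=L(R^n)$.*

*Proof.* Let $\Lambda=SO_n(R)$, and let $X$ be the Pontryagin dual of $R^n$, with Haar measure $\mu$. The Fourier transform identifies $L(R^n)\subset L(\Gamma_\alpha)$ with $L^\infty(X,\mu)\subset L^\infty(X,\mu)\rtimes\Lambda$.

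Let $\sigma:R\to\mathbb C$ be the ring embedding with $\sigma(\sqrt[3]\alpha)=e^{2\pi i/3}\sqrt[3]\alpha$. Applying $\sigma$ to matrix entries gives an injective homomorphism $\rho:\Lambda\to SO_n(\mathbb C)$. It remains to construct the map and the covering required by Theorem 2.1.

*The map.* The embedding $a\mapsto(a,\sigma(a))$ makes $R^n$ a lattice in $V=\mathbb R^n\times\mathbb C^n$. The action $\gamma(v,z)=(\gamma v,\rho(\gamma)z)$ preserves this lattice and the non-degenerate real bilinear form
$$\sum_j v_jv_j'+\operatorname{Re}\sum_j z_jz_j'.$$
Hence $X=V/L$ equivariantly, where $L$ is the dual lattice for this form.

Let $s:X\to V$ be the section with values in a half-open fundamental parallelepiped of $L$, and let $q$ be its $\mathbb C^n$-component. For fixed $\gamma$, the function $s(\gamma x)-\gamma s(x)$ is bounded and $L$-valued. It therefore takes finitely many values, and so does its component $c_\gamma$. Since $s_*\mu$ is normalized Lebesgue measure on the parallelepiped, $q_*\mu$ is absolutely continuous.

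*The covering.* The ring $R[i]$ is an order in the sextic field $\mathbb Q(\sqrt[3]\alpha,i)$. Up to conjugation, this field has three embeddings: the identity and the maps $\sigma_\pm(a+ib)=\sigma(a)\pm i\sigma(b)$. By Theorem 1.3, some unit $u\in R[i]$ satisfies $|\sigma_+(u)|\neq|\sigma_-(u)|$. Write $u/\bar u=a+ib$ with $a,b\in R$. Then $a^2+b^2=1$, and
$$\lambda:=\sigma(a)+i\sigma(b)=\sigma_+(u)/\sigma_-(u)$$
has modulus different from $1$.

For $j<l$, let $\gamma_{jl}\in\Lambda$ act by $\begin{pmatrix}a&-b\\ b&a\end{pmatrix}$ on the coordinates $j,l$ and fix the others. Then $\rho(\gamma_{jl})$ multiplies $z_j\pm iz_l$ by $\lambda^{\pm1}$. For $r>1$, consider the open cone
$$U_{jl}(r)=\Big\{z\in\mathbb C^n\ \Big|\ z_j^2+z_l^2\neq0,\quad \frac1r<\Big|\frac{z_j+iz_l}{z_j-iz_l}\Big|<r\Big\}.$$
Choose $N\in\mathbb Z$ with $|\lambda|^N>r$. The translates of $U_{jl}(r)$ by the powers of $\rho(\gamma_{jl})^N$ are pairwise disjoint, so $U_{jl}(r)$ is weakly wandering.

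Since $n\geq3$, the equations $z_j^2+z_l^2=0$, for all $j<l$, force $z=0$. Thus the cones $U_{jl}(r)$ cover the unit sphere. By compactness, finitely many of them cover the sphere, and hence all of $\mathbb C^n\setminus\{0\}$. $\blacksquare$

We now prove the criterion.

*Proof of Theorem 2.1.* (1) Let $(\mathcal H_k,\xi_k)$ be as in Definition 1.2. The commuting left and right actions of $C(X)$ have a joint spectral measure $E_k$ on $X\times X$. By normality of the actions,
$$\Big(\int f(x)g(y)\,dE_k(x,y)\Big)\zeta=f\zeta g$$
for all bounded Borel functions $f,g$ and all $\zeta\in\mathcal H_k$. Put $\nu_k=\|E_k(\cdot)\xi_k\|^2$.

Fix $\gamma\in\Lambda$ and let it act diagonally on $X\times X$. Applying $(*)$ to $W\zeta=u_\gamma\zeta u_\gamma^*$ gives
$$\|\gamma_*\nu_k-\nu_k\|\to0.\tag{a}$$
For every Borel set $S\subset X$ we have
$$\nu_k(S\times S^c)=\|1_S\xi_k1_{S^c}\|^2\leq\|1_S\xi_k-\xi_k1_S\|^2\to0.$$
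Summing over the finitely many level sets of $c_\gamma$, we get
$$\nu_k(\{(x,y)\mid c_\gamma(x)\neq c_\gamma(y)\})\to0.\tag{b}$$

Let $d(x,y)=q(x)-q(y)$ and $m_k=d_*\nu_k$. Whenever $c_\gamma(x)=c_\gamma(y)$, we have $d(\gamma x,\gamma y)=\rho(\gamma)d(x,y)$. So (a) and (b) give
$$m_k(\rho(\gamma)U)-m_k(U)\to0$$
for every Borel set $U\subset\mathbb C^n$ and every $\gamma\in\Lambda$. If $U$ has $N$ pairwise disjoint translates, then $\limsup_k m_k(U)\leq1/N$. Thus $m_k(U)\to0$ for weakly wandering $U$, and the hypothesis yields $m_k(\{0\})\to1$.

Put $\eta_k=E_k(\{d=0\})\xi_k$. This vector is $B$-central, because $f(q(x))=f(q(y))$ on $\{d=0\}$ for every bounded Borel $f$. Moreover, $\|\eta_k-\xi_k\|^2=1-m_k(\{0\})\to0$.

(2) The measure $q_*\mu$ has no atoms, so $B$ is diffuse. Let $\gamma\neq e$. If $q(\gamma x)=q(x)$, then $(1-\rho(\gamma))q(x)=c_\gamma(x)$, which confines $q(x)$ to a finite union of proper affine subspaces. Hence $q(\gamma x)\neq q(x)$ almost everywhere.

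Suppose that $T=\sum_\gamma T_\gamma u_\gamma\in M$ commutes with $B$, and so with the coordinates of $q$. Then $T_\gamma(x)\,(q(x)-q(\gamma^{-1}x))=0$ almost everywhere. Thus $T_\gamma=0$ for $\gamma\neq e$, that is, $T\in L^\infty(X,\mu)$. The reverse inclusion is clear. $\blacksquare$

**2.3 Remark.** As noted in [CI11], for $n=3$ it follows that $L(\Gamma_\alpha)$ is an HT factor in the sense of [Po06a, Definition 6.1]. Two more facts are needed for this. The first is that $SO_3(R)$ is Haagerup, as is every countable subgroup of $SO_3(\mathbb R)$ (see [Co06a, Theorem 1.14]). The second is that $\Gamma_\alpha$ is ICC. This holds because $(1-\gamma)R^n$ is infinite for $\gamma\neq e$, and each non-zero vector of $R^n$ has an infinite orbit under one of the infinite order rotations $\gamma_{jl}$.

## §3. Semidirect products and generalized wreath products

In this section we prove the two halves of Theorem 0.2 separately. The first statement is [CI11, Theorem 3.1(2)].

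**3.1 Theorem.** *Let a countable group $\Gamma$ act by automorphisms on a countable abelian group $C$ through a quotient $\Gamma_0$. Assume that some $c\in C$ has finite stabilizer in $\Gamma_0$. If $C\rtimes\Gamma$ is Haagerup, then so is $\Gamma_0$.*

*Proof.* Take a $c_0$ representation $\pi$ of $C\rtimes\Gamma$ with almost invariant unit vectors $\xi_k$. After passing to a subsequence, we have $\sum_k\|\pi(g)\xi_k-\xi_k\|<\infty$ for every $g$. Let $\mu_k$ be the spectral measure of $\xi_k$ for $\pi|_C$, a probability measure on $\hat C$. The group $\Gamma_0$ acts on $\hat C$, and we define
$$\psi(s)=\sum_k\|s_*\mu_k-\mu_k\|,\qquad s\in\Gamma_0.$$
The sum is finite by $(*)$, applied with $W=\pi(\gamma)$ for any lift $\gamma\in\Gamma$ of $s$.

The function $\psi$ is conditionally negative definite, for the classical reason that $L^1$-distances are squares of Hilbert distances. Explicitly, write the countably many measures $s_*\mu_k$ as $f_{s,k}\,m$ for a single probability measure $m$. Put
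$$\Omega_s=\{(k,\chi,r)\in\mathbb N\times\hat C\times\mathbb R\mid 0<r<f_{s,k}(\chi)\}.$$
For the product of counting measure, $m$ and Lebesgue measure, the set $\Omega_s\triangle\Omega_t$ has measure $\sum_k\|s_*\mu_k-t_*\mu_k\|=\psi(s^{-1}t)$. So we may take $\beta(s)=1_{\Omega_s}-1_{\Omega_e}\in L^2$.

To see that $\psi$ is proper, integrate the function $\chi\mapsto\chi(c)$:
$$\|s_*\mu_k-\mu_k\|\geq|\langle\pi(c)\xi_k,\xi_k\rangle|-|\langle\pi(s^{-1}\cdot c)\xi_k,\xi_k\rangle|.$$
As $s\to\infty$ in $\Gamma_0$, we have $s^{-1}\cdot c\to\infty$ in $C$, so the last term tends to $0$ for each $k$. By Fatou's lemma,
$$\liminf_{s\to\infty}\psi(s)\geq\sum_k|\langle\pi(c)\xi_k,\xi_k\rangle|=\infty,$$
since the summands tend to $1$. Theorem 1.1 finishes the proof. $\blacksquare$

The second half holds for an arbitrary index set, as is also remarked in [CI11].

**3.2 Theorem.** *If $A$ and $\Gamma$ are countable Haagerup groups and $I$ is a countable $\Gamma$-set, then $L(A\wr_I\Gamma)$ has no diffuse rigid von Neumann subalgebra.*

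**3.3 Corollary.** *For $G=A\wr_{\Gamma_0}\Gamma$ as in Theorem 0.2, neither $G$ nor $LG$ has Haagerup's property, and $LG$ has no diffuse rigid von Neumann subalgebra.*

*Proof.* Let $A_0\subset A$ be a non-trivial cyclic subgroup and put $C=A_0^{(\Gamma_0)}$. An element of $C$ whose support is a single point has trivial stabilizer in $\Gamma_0$. By Theorem 3.1, the subgroup $C\rtimes\Gamma$ of $G$ is not Haagerup. Hence neither is $G$, and by §1 neither is $LG$. The last assertion is Theorem 3.2. $\blacksquare$

The proof of Theorem 3.2 uses two propositions about the following weakening of the $c_0$ condition.

**3.4 Definition.** Let $0\leq\theta<1$. A unitary representation $\pi$ of a countable group $G$ on $\mathcal K$ is *$\theta$-mixing* if
$$\limsup_{g\to\infty}|\langle\pi(g)v,w\rangle|\leq\theta\|v\|\|w\|\qquad\text{for all }v,w\in\mathcal K.$$

It suffices to check this on a dense subspace. The condition implies $\limsup_{g\to\infty}\|P\pi(g)P\|\leq\theta$ for every finite rank projection $P$, by compactness of the unit sphere of $P\mathcal K$.

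Any representation $\pi$ makes $\ell^2(G,\mathcal K)$ a Hilbert $LG$-bimodule. For $x\in LG$, the actions are
$$(x\eta)(g)=\sum_h x(gh^{-1})\,\pi(gh^{-1})\eta(h),\qquad(\eta x)(g)=\sum_h x(h^{-1}g)\,\eta(h).\tag{$**$}$$
The right action is a multiple of the standard one on $\ell^2G$. So is the left action, after the unitary change of variables $\eta(g)\mapsto\pi(g)^{-1}\eta(g)$. Thus both are normal, and they commute because they do so on the $u_g$.

**3.5 Proposition.** *If $\pi$ is $\theta$-mixing and $B\subset LG$ is diffuse, then $\ell^2(G,\mathcal K)$ has no non-zero $B$-central vector.*

*Proof.* Since $B$ is diffuse, it contains unitaries $b_j$ tending weakly to $0$. In particular, $b_j(g)\to0$ for each $g\in G$. We claim that
$$\limsup_j|\langle b_j\eta,\eta b_j\rangle|\leq\theta\|\eta\|^2\qquad\text{for all }\eta\in\ell^2(G,\mathcal K).$$
For $B$-central $\eta$ the left side equals $\|\eta\|^2$, so the claim forces $\eta=0$.

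The expression $\langle b_j\eta,\eta b_j\rangle$ is continuous in $\eta$, uniformly in $j$. We may therefore assume that $\eta$ has finite support. Let $P$ be the projection onto the finite-dimensional space
$$V=\operatorname{span}\{\eta(h),\ \pi(h)^{-1}\eta(h)\mid h\in G\}.$$
By $(**)$, we have $(b_j\eta)(g)\in\pi(g)V$ and $(\eta b_j)(g)\in V$. Hence
$$|\langle(b_j\eta)(g),(\eta b_j)(g)\rangle|\leq\|P\pi(g)P\|\,\|(b_j\eta)(g)\|\,\|(\eta b_j)(g)\|.$$

Given $\varepsilon>0$, there is a finite set $S\subset G$ outside which $\|P\pi(g)P\|\leq\theta+\varepsilon$. By the Cauchy–Schwarz inequality, the terms with $g\notin S$ sum to at most $(\theta+\varepsilon)\|\eta\|^2$. Each term with $g\in S$ tends to $0$ as $j\to\infty$, since it involves only a fixed finite set of Fourier coefficients of $b_j$. This proves the claim. $\blacksquare$

Now let $G=A\wr_I\Gamma$. Take representations $\pi_A$ of $A$ on $\mathcal K_A$ and $\pi_\Gamma$ of $\Gamma$ on $\mathcal K_\Gamma$, and a unit vector $\xi\in\mathcal K_A$. Form the infinite tensor product
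$$\mathcal K=\mathcal K_\Gamma\otimes\bigotimes_{t\in I}(\mathcal K_A,\xi).$$
This is the completion of the union of the spaces $\mathcal K_F=\mathcal K_\Gamma\otimes\mathcal K_A^{\otimes F}$, for $F\subset I$ finite, with $\xi$ placed in all positions outside $F$.

Let $f\in A^{(I)}$ act by $1\otimes\bigotimes_t\pi_A(f(t))$. Let $\gamma\in\Gamma$ act by $\pi_\Gamma(\gamma)$ on the first factor and by permuting the others. This defines a representation $\pi_\xi$ of $G$ on $\mathcal K$.

**3.6 Proposition.** *Suppose that $\pi_A$ and $\pi_\Gamma$ are $c_0$, and that $|\langle\pi_A(a)\xi,\xi\rangle|\leq\theta<1$ for all $a\neq e$. Then $\pi_\xi$ is $\theta$-mixing.*

*Proof.* Let $v,w\in\mathcal K_F$ and let $g_j=f_j\gamma_j\to\infty$ in $G$. It suffices to show that $\limsup_j|\langle\pi_\xi(g_j)v,w\rangle|\leq\theta\|v\|\|w\|$ along some subsequence. Note that if unitaries $S_j$ tend weakly to $0$, then so do $S_j\otimes T_j$ for arbitrary unitaries $T_j$, as one checks on elementary tensors.

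If $\gamma_j\to\infty$, this observation with $S_j=\pi_\Gamma(\gamma_j)$ shows that the limit is $0$. Otherwise, we may assume that $\gamma_j=\gamma$ is constant. Replacing $v$ by $\pi_\xi(\gamma)v$ and enlarging $F$, we reduce to $g_j=f_j$. After passing to a subsequence, one of two cases occurs.

*Every $f_j$ is supported in $F$.* Since $F$ is finite, $f_j(t)\to\infty$ in $A$ for some $t\in F$, along a further subsequence. The observation with $S_j=\pi_A(f_j(t))$ again gives the limit $0$.

*No $f_j$ is supported in $F$.* Let $f_j'$ equal $f_j$ on $F$ and $e$ elsewhere. Then
$$|\langle\pi_\xi(f_j)v,w\rangle|=|\langle\pi_\xi(f_j')v,w\rangle|\prod_{t\notin F}|\langle\pi_A(f_j(t))\xi,\xi\rangle|\leq\theta\|v\|\|w\|,$$
because at least one factor of the product is at most $\theta$. $\blacksquare$

*Proof of Theorem 3.2.* Choose $c_0$ representations $\pi_\Gamma$ of $\Gamma$ and $\pi'$ of $A$, with sequences of almost invariant unit vectors $\zeta_k$ and $\zeta_k'$. Let $\pi_A$ be the direct sum of $\pi'$ and the regular representation of $A$. It is again $c_0$. Put
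$$\xi_k=\sqrt{1-1/k}\;\zeta_k'\oplus\sqrt{1/k}\;\delta_e.$$
These unit vectors are almost invariant, and $|\langle\pi_A(a)\xi_k,\xi_k\rangle|\leq1-1/k$ for $a\neq e$. By Proposition 3.6, the representation $\pi_k=\pi_{\xi_k}$ of $G=A\wr_I\Gamma$ is $(1-1/k)$-mixing.

The unit vectors $v_k=\zeta_k\otimes\bigotimes_t\xi_k$ satisfy, for each $f\gamma\in G$,
$$\langle\pi_k(f\gamma)v_k,v_k\rangle=\langle\pi_\Gamma(\gamma)\zeta_k,\zeta_k\rangle\prod_{t\in\operatorname{supp}f}\langle\pi_A(f(t))\xi_k,\xi_k\rangle\to1.$$
In the bimodule of $\pi_k$, let $\omega_k$ be the function equal to $v_k$ at $e$ and to $0$ elsewhere. By $(**)$, the vector $\omega_k$ is tracial, and for every $x\in LG$ dominated convergence gives
$$\|x\omega_k-\omega_kx\|^2=\sum_g|x(g)|^2\,\|\pi_k(g)v_k-v_k\|^2\to0.$$

If $(B\subset LG)$ is rigid, then for large $k$ this bimodule contains a $B$-central vector within $1/2$ of the unit vector $\omega_k$. Such a vector is non-zero, so by Proposition 3.5 the algebra $B$ is not diffuse. $\blacksquare$

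## References

Where an arXiv number is given, statement numbers refer to the arXiv version.

[AW81] C. A. Akemann, M. E. Walter: *Unbounded negative definite functions*, Canad. J. Math. **33** (1981), 862–871.

[BS66] Z. I. Borevich, I. R. Shafarevich: *Number Theory*, Academic Press, 1966.

[Bu91] M. Burger: *Kazhdan constants for $SL(3,\mathbb Z)$*, J. Reine Angew. Math. **413** (1991), 36–67.

[CI11] I. Chifan, A. Ioana: *On relative property (T) and Haagerup's property*, Trans. Amer. Math. Soc. **363** (2011), 6407–6420; arXiv:0906.5363.

[CPS12] I. Chifan, S. Popa, J. O. Sizemore: *Some OE and $W^*$-rigidity results for actions by wreath product groups*, J. Funct. Anal. **263** (2012); arXiv:1110.2151.

[Ch83] M. Choda: *Group factors of the Haagerup type*, Proc. Japan Acad. **59** (1983), 174–177.

[CJ85] A. Connes, V. F. R. Jones: *Property T for von Neumann algebras*, Bull. London Math. Soc. **17** (1985), 57–62.

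[Co06a] Y. de Cornulier: *Kazhdan and Haagerup properties in algebraic groups over local fields*, J. Lie Theory **16** (2006), 67–82.

[Co06b] Y. de Cornulier: *Relative Kazhdan property*, Ann. Sci. École Norm. Sup. **39** (2006), 301–333.

[Co19] Y. Cornulier: *Locally compact wreath products*, J. Aust. Math. Soc. **107** (2019); arXiv:1703.08880.

[CT11] Y. de Cornulier, R. Tessera: *A characterization of relative Kazhdan property T for semidirect products with abelian groups*, Ergodic Theory Dynam. Systems **31** (2011); arXiv:0911.3371.

[Io07] A. Ioana: *Rigidity results for wreath product $\mathrm{II}_1$ factors*, J. Funct. Anal. **252** (2007), 763–791; arXiv:math/0606574.

[Io10] A. Ioana: *Relative property (T) for the subequivalence relations induced by the action of $SL_2(\mathbb Z)$ on $\mathbb T^2$*, Adv. Math. **224** (2010); arXiv:0901.1874.

[IS13] A. Ioana, Y. Shalom: *Rigidity for equivalence relations on homogeneous spaces*, Groups Geom. Dyn. **7** (2013); arXiv:1010.3778.

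[Po06a] S. Popa: *On a class of type $\mathrm{II}_1$ factors with Betti numbers invariants*, Ann. of Math. **163** (2006), 809–899.

[Po06b] S. Popa: *Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of w-rigid groups I*, Invent. Math. **165** (2006), 369–408.
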